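\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\bk}{\Bbbk}
\newcommand{\bt}{\mathbf t}
\newcommand{\bo}{\mathbin{\bar\otimes}}
\newcommand{\otmax}{\otimes_{\max}}
\newcommand{\otd}{\otimes_{\max}^d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

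\title[Amenability of Fell bundles: a direct proof]{A direct proof of the tensor characterization of amenability for Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buss and Ferraro proved that the following properties of a Fell bundle over a locally compact group are equivalent: the Exel--Ng approximation property, the B\'edos--Conti approximation property, amenability of the action on the algebra of kernels, and weak containment for all diagonal maximal tensor products. We give a short proof in the same generality, based on one explicit test action. It needs no Morita equivalence of bundles, no tensor products of non-normal maps, and no appeal to the Ozawa--Suzuki theorem. The corresponding result for $C^*$-dynamical systems is a special case.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group is amenable exactly when its full and reduced $C^*$-algebras agree. For actions the situation is less simple. Amenability of an action, introduced by Anantharaman-Delaroche \cite{AD79,AD82,AD87} and extended to $C^*$-actions of locally compact groups by Buss, Echterhoff and Willett \cite{BEW}, is strictly stronger than the equality of the two crossed products. That equality is called the \emph{weak containment property} (wcp).

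For Fell bundles, the usual sufficient conditions for the wcp are the approximation properties of Exel and Ng \cite{EN}, of Abadie \cite{Ab97}, and of B\'edos and Conti \cite{BeCo}. Building on \cite{BC,BEW}, Ozawa and Suzuki \cite{OS} identified amenability of an action with the Exel--Ng property. Buss and Ferraro \cite{BF} then showed that all these notions amount to the wcp for every diagonal tensor product. For actions of exact groups this was known from \cite[Theorem~5.16]{BEW}.

The purpose of this paper is to give a simpler proof of their results \cite[Theorems~2.3 and~3.2, Section~4]{BF}. No separability, saturation, nuclearity or exactness is assumed.

\begin{alphthm}\label{A}
Let $\alpha$ be an action of a locally compact group $G$ on a $C^*$-algebra $A$. Let $A'_\alpha$ be the commutant of $A$ in the universal covariant representation, and let $\gamma$ be the induced action on its continuous part. The following are equivalent:
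\begin{enumerate}
\item $\alpha$ is amenable;
\item $\alpha\otd\delta$ has the wcp for every $C^*$-action $\delta$ of $G$;
\item $\alpha\otd\gamma$ has the wcp.
\end{enumerate}
\end{alphthm}

\begin{alphthm}\label{B}
For a Fell bundle $\cB$ over a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $\cB$ has one, or all, of the approximation properties of Exel--Ng and of Abadie;
\item $\cA\otd\cB$ has the wcp for every Fell bundle $\cA$ over $G$;
\item the canonical action of $G$ on the algebra of kernels $\bk(\cB)$ is amenable;
\item $\cB$ has the B\'edos--Conti approximation property.
\end{enumerate}
\end{alphthm}

In \cite{BF}, Theorem~\ref{A} comes first. Its proof extends a representation equivariantly from the continuous part of a von Neumann algebra to the whole algebra, and then tensors the resulting non-normal map. Each of these steps requires an appendix. Theorem~\ref{B} is then reduced to Theorem~\ref{A} and to \cite{OS} by transporting properties along two Morita equivalences of bundles and through a hereditary subbundle. Here we work with $\cB$ throughout, and Theorem~\ref{A} follows by specialization.

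\subsection*{Methods and structure of the paper}
The argument rests on three observations.
\begin{itemize}
\item Every Fell bundle has an explicit test action, on an algebra $C$ of operator-valued functions on $G$. The center of $C$ is the continuous part of the center of the enveloping von Neumann algebra of $\bk(\cB)$.
\item If the regular representation is induced from \emph{irreducible} representations of the unit fiber, the center of $C$ enters only through characters. Extending these characters to states replaces the two appendices mentioned above (Lemma~\ref{lem:key}).
\item Evaluation at $e\in G$ turns a central Reiter net into an approximation of the identity of $C^*(\cB)$. One smoothing formula then makes the convergence uniform on compact slices (Lemmas~\ref{lem:convex} and~\ref{lem:smooth}).
\end{itemize}

Several ideas are borrowed. Testing against a commutant and applying Arveson's theorem with multiplicative domains follows \cite{BEW,BF}. The passage from states to equivariant maps is the Poisson transform familiar from equivariant injectivity \cite{Ham}, a subject linked to amenability in \cite{BEW20}. The convexity argument of Lemma~\ref{lem:convex}, including the use of disjoint translates, is adapted from \cite[Theorem~3.2]{OS}. Lemma~\ref{lem:kernels}(i) is a form of crossed product duality (see \cite{Ab03,BE}). For discrete groups, a similar concrete picture of the algebra of kernels appears in \cite{BF2}. The implications from approximation properties to the wcp use the standard compression arguments of \cite{EN,Ab97,BF}.

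Section~\ref{sec:dyn} recalls Reiter's condition for $W^*$-actions. Section~\ref{sec:fell} proves Theorem~\ref{A} and the equivalence of (1)--(3) in Theorem~\ref{B}, and Section~\ref{sec:bcap} adds (4). Reiter's condition is the only result on amenable actions that we need. It is known, but we include its proof in Appendix~\ref{app}. The permanence and nuclearity applications in \cite{BF} are not discussed.

\section{Amenability of dynamical systems}\label{sec:dyn}

Fix a locally compact Hausdorff group $G$, with left Haar measure and modular function $\Delta$. Representations are nondegenerate, and inner products are linear in the second variable. For a Hilbert space $H$, the two regular representations on $L^2(G,H)$ are
\[
(\lambda_t\zeta)(s)=\zeta(t^{-1}s),\qquad (\rho_t\zeta)(s)=\Delta(t)^{1/2}\zeta(st).
\]
A strongly continuous, compactly supported function $y\colon G\to\bB(H)$ defines an operator
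\[
V_y\colon H\to L^2(G,H),\qquad (V_yh)(s)=y(s)h,\qquad\text{with}\quad V_y^*V_y=\int y(s)^*y(s)\,ds.
\]

Let $\gamma$ be a $W^*$-action of $G$ on a von Neumann algebra $M$, implemented by a unitary representation. Its \emph{continuous part} $M^c$ consists of the elements with norm continuous orbit. For $f\in L^1(G)$, the normal map $\gamma_f=\int f(t)\gamma_t\,dt$ takes values in $M^c$, so $M^c$ is weak* dense. We give $L^\infty(G)\bo M$ the diagonal action of left translation and $\gamma$, again written $\gamma$. The action on $M$ is \emph{amenable} if there is an equivariant conditional expectation $L^\infty(G)\bo M\to M$.

A $C^*$-action $\alpha$ on $A$ is \emph{amenable} if the induced $W^*$-action on $A''_\alpha$ is amenable. Here $A''_\alpha$ is the bicommutant of $A$ in the universal representation of $A\rtimes_\alpha G$.

The next result is due to Anantharaman-Delaroche \cite{AD82,AD87} and, in this generality, to Bearden and Crann \cite[Theorem~1.1]{BC}. For $g\colon G\to M$, write $(t\cdot g)(s)=\gamma_t(g(t^{-1}s))$.

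\begin{proposition}\label{prop:reiter}
Let $Z$ be the center of $M$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item the action on $M$ is amenable;
\item there is an equivariant conditional expectation $(L^\infty(G)\bo Z)^c\to Z^c$;
\item there is a net $g_i\in C_c(G,Z^c)$, with $g_i\ge0$ and $\int g_i=1$, such that $\int|t\cdot g_i-g_i|\to0$ weak*, uniformly for $t$ in compact sets.
\end{enumerate}
\end{proposition}

\section{Amenability of Fell bundles}\label{sec:fell}

\subsection{Preliminaries and the main theorem}
Let $\cB=\{B_t\}_{t\in G}$ be a Fell bundle \cite[VIII.16.2]{FD}. We use the same letter for a representation $R$ of $\cB$ and for its integrated form on $C^*(\cB)$. Elements of $\cB$ are multipliers of $C^*(\cB)$, and on them the integrated form gives back $R$.

The Hilbert $B_e$-module $L^2(\cB)$ is the completion of $C_c(\cB)$ for $\langle x,y\rangle=\int x(s)^*y(s)\,ds$. Concentrating $x$ near $e$ shows that the elements $\langle x,x\rangle$ are dense in the positive cone of $B_e$. The regular representation is $(\Lambda_bx)(s)=bx(t^{-1}s)$ for $b\in B_t$, and $C^*_r(\cB)=\Lambda(C^*(\cB))$. The \emph{wcp} means that $\Lambda$ is injective on $C^*(\cB)$. We use Fell's absorption principle \cite[Corollary~2.15]{EN}: for every representation $R$, the representation
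\[
\lambda R\colon\ b\in B_t\longmapsto\lambda_t\otimes R(b)
\]
vanishes on $\ker\Lambda$.

For a second Fell bundle $\cA$ over $G$, the fibers of $\cD=\cA\otd\cB$ are the completions of $A_t\odot B_t$ in the norm $\|d\|=\|d^*d\|_{A_e\otmax B_e}^{1/2}$ \cite{Ab97,BF}. Its topology is determined by the sections
\[
(f\oslash g)(t)=f(t)\otimes g(t),\qquad f\in C_c(\cA),\ g\in C_c(\cB).
\]
These sections span a dense subspace of $C^*(\cD)$, and continuity of a bounded, fiberwise linear map on $\cD$ can be tested on them \cite[II.14.6, II.13.16]{FD}.

For $\xi,\eta\in C_c(G,\mathcal M(B_e))$, put $\|\xi\|_2=\|\int\xi^*\xi\|^{1/2}$ and
\[
\Phi_{\xi,\eta}(b)=\int\xi(s)^*\,b\,\eta(t^{-1}s)\,ds\quad(b\in B_t),\qquad \Phi_\xi=\Phi_{\xi,\xi}.
\]
Then $\|\Phi_{\xi,\eta}(b)\|\le\|\xi\|_2\|\eta\|_2\|b\|$. Maps $\Phi_i\colon\cB\to\cB$ converge to the identity \emph{uniformly on compact slices} if $\|\Phi_i\circ f-f\|_\infty\to0$ for all $f\in C_c(\cB)$. They converge \emph{in $L^1$} if $\|\Phi_i\circ f-f\|_1\to0$ for all such $f$.

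\begin{definition}
$\cB$ has the \emph{$L^1$-approximation property} if there are nets $\xi_i,\eta_i$ with $\sup_i\|\xi_i\|_2\|\eta_i\|_2<\infty$ and $\Phi_{\xi_i,\eta_i}\to\id$ in $L^1$. It has the \emph{approximation property} (AP) if the nets can be taken in $C_c(G,B_e)$, with uniform convergence on compact slices. The \emph{positive AP} asks in addition that $\xi_i=\eta_i$, and the \emph{positive $1$-AP} also that $\|\xi_i\|_2\le1$.
\end{definition}

A \emph{kernel} is a continuous, compactly supported function $k$ on $G\times G$ with $k(s,u)\in B_{su^{-1}}$. Kernels are multiplied like integral operators, and they carry the norm $\|k\|_\HS=(\iint\|k(s,u)\|^2\,ds\,du)^{1/2}$. The algebra $\bk(\cB)$ is the enveloping $C^*$-algebra of their completion \cite{Ab03}. Its canonical action is $\beta_r(k)(s,u)=\Delta(r)k(sr,ur)$.

From now on, $T$ is the universal representation of $C^*(\cB)$, on a Hilbert space $H$. It is isometric on the fibers, and we identify each $B_t$ with $T(B_t)\subseteq\bB(H)$.

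\begin{definition}
Let $C$ be the unital $C^*$-algebra of bounded functions $m\colon G\to\bB(H)$ such that $\sup_s\|m(sr)-m(s)\|\to0$ as $r\to e$ and
\begin{equation}\label{eq:C}
b\,m(s)=m(ts)\,b\qquad(s,t\in G,\ b\in B_t).
\end{equation}
The \emph{test action} on $C$ is $(\gamma_rm)(s)=m(sr)$. We write $\cC=\{C\delta_t\}_{t\in G}$ for its semidirect product bundle.
\end{definition}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\cB$ has the positive $1$-AP;
\item $\cB$ has the positive AP;
\item $\cB$ has the AP;
\item $\cB$ has the $L^1$-approximation property;
\item $\cA\otd\cB$ has the wcp for every Fell bundle $\cA$ over $G$;
\item $\cC\otd\cB$ has the wcp;
\item the action $\beta$ on $\bk(\cB)$ is amenable.
\end{enumerate}
\end{theorem}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) and (5)$\Rightarrow$(6) are immediate.

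\begin{proof}[Proof of \textup{(4)$\Rightarrow$(5)}]
Let $R$ be a representation of $\cD=\cA\otd\cB$. Its restriction to $A_e\otmax B_e$ gives a representation $R_2$ of $\mathcal M(B_e)$ with $R_2(c)R(a\otimes b)R_2(c')=R(a\otimes cbc')$. The maps
\[
F\longmapsto V_{R_2\circ\xi_i}^*\,\lambda R(F)\,V_{R_2\circ\eta_i}
\]
on $C^*(\cD)$ are uniformly bounded and vanish on $\ker\Lambda$. They send $f\oslash g$ to $R(f\oslash(\Phi_{\xi_i,\eta_i}\circ g))$, which converges to $R(f\oslash g)$. Hence they converge pointwise to $R$, and $R$ vanishes on $\ker\Lambda$.
\end{proof}

\subsection{The algebra of kernels and the test action}
For $\phi\in C_c(G)$ and $f\in C_c(\cB)$, set
\[
k_{\phi,f}(s,u)=\phi(s)f(su^{-1})\Delta(u)^{-1}.
\]
A partition of unity in the variables $(s,su^{-1})$ shows that these kernels span a $\|\cdot\|_\HS$-dense subspace. Each representation $R$ of $\cB$ gives a covariant representation $(\pi_R,\rho)$ of $\beta$, where $(\pi_R(k)\zeta)(s)=\int R(k(s,u))\zeta(u)\,du$. It satisfies
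\begin{equation}\label{eq:pi}
\|\pi_R(k)\|\le\|k\|_\HS,\qquad \pi_R(k_{\phi,f})=\phi\,\lambda R(f),
\end{equation}
where $\phi$ acts by multiplication. Put $\pi=\pi_T$ and $M=\pi(\bk(\cB))''$, and let $Z$ be the center of $M$. We let $G$ act on $M$ and on $M'$ by $\gamma=\Ad\rho$.

\begin{lemma}\label{lem:kernels}
\begin{enumerate}[\upshape(i)]
\item $M$ is equivariantly isomorphic to $\bk(\cB)''_\beta$.
\item $(M')^c=C$, acting by pointwise multiplication. Consequently $Z^c$ is the center of $C$.
\item The evaluation $m\mapsto m(e)$ is weak* continuous on bounded subsets of $C$, and it maps $Z^c$ into $B_e''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(\sigma,U)$ be a covariant representation of $\beta$. The formulas
\[
(\phi k)(s,u)=\phi(s)k(s,u),\qquad (bk)(s,u)=bk(t^{-1}s,u)\quad(b\in B_t)
\]
define multipliers of $\bk(\cB)$. Extending $\sigma$ to them gives representations $\mu$ of $C_0(G)$ and $\tilde R$ of $\cB$ with $\sigma(k_{\phi,f})=\mu(\phi)\tilde R(f)$. Moreover,
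\[
U_r\mu(\phi)U_r^*=\mu(\phi(\cdot\,r)),\qquad U_r\tilde R(b)=\tilde R(b)U_r,\qquad \tilde R(b)\mu(\phi)=\mu(\phi(t^{-1}\cdot))\tilde R(b).
\]
By the Stone--von Neumann theorem \cite[Theorem~4.24]{Wil}, $(\mu,U)$ is a multiple of the irreducible pair formed by multiplication and $\rho$ on $L^2(G)$. In this picture $\lambda_t^*\tilde R(b)$ commutes with $\mu$ and $\rho$, so it has the form $1\otimes R(b)$. Thus $\tilde R=\lambda R$ and $(\sigma,U)=(\pi_R,\rho)$. Since $R$ is contained in a multiple of $T$, every covariant representation is contained in a multiple of $(\pi,\rho)$. So $(\pi,\rho)$ is quasi-equivalent to the universal one.

(ii) By \eqref{eq:pi}, $M$ is generated by $L^\infty(G)$ and the operators $\lambda_t\otimes b$. So $M'$ consists of the elements of $L^\infty(G)\bo\bB(H)$ that commute with every $\lambda_t\otimes b$. The continuous part of $L^\infty(G)\bo\bB(H)$ consists of the bounded functions that are uniformly norm continuous under right translation, as one sees by approximating $m$ with $\gamma_f(m)$. For such a function, commuting with $\lambda_t\otimes b$ means \eqref{eq:C}. The last claim follows from the weak* density of $C$ in $M'$.

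(iii) For $x\in C_c(\cB)$ and $m\in C$, equation \eqref{eq:C} gives $mV_x=V_xm(e)$. Hence
\[
V_x^*mV_x=\langle x,x\rangle\,m(e).
\]
Also $V_x^*\pi(k)V_x=\iint x(s)^*k(s,u)x(u)\,ds\,du\in B_e$, so $V_x^*MV_x\subseteq B_e''$. Both claims follow, because the elements $\langle x,x\rangle$ contain an approximate unit of $B_e$.
\end{proof}

\subsection{From weak containment to amenability}

\begin{lemma}\label{lem:key}
Suppose that $\cD=\cC\otd\cB$ has the wcp. Let $(E,\gamma)$ be a $G$-$C^*$-algebra that contains $Z^c$ unitally and equivariantly. Then there is an equivariant conditional expectation $E\to Z^c$.
\end{lemma}

\begin{proof}
For $b\in B_t$, write $m\otimes b$ for $m\delta_t\otimes b\in D_t$, so that $(m\otimes b)(m'\otimes b')=m\gamma_t(m')\otimes bb'$. By \eqref{eq:C}, the formula
\[
S(m\otimes b)=m(e)b
\]
preserves products and adjoints. It is contractive on $D_e=C\otmax B_e$, hence on every fiber, and it is strongly continuous on the sections $f\oslash g$. So $S$ is a representation of $\cD$ on $H$.

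The algebra $C^*_r(\cD)$ acts faithfully on $X=\bigoplus_\sigma L^2(\cD)\otimes_\sigma Y_\sigma$, where $(\sigma,Y_\sigma)$ runs over the classes of irreducible representations of $D_e$. The elements of $Z^c$ are central multipliers of $D_e$, so each $\sigma$ defines a character of $Z^c$. Extend this character to a state $\chi_\sigma$ of $E$. For $F\in E$, let $\mu(F)\in\bB(X)$ act on the $\sigma$-summand by multiplying sections by the bounded continuous function
\[
s\longmapsto\chi_\sigma(\gamma_s^{-1}(F)).
\]
The map $\mu$ is unital and positive, and
\begin{equation}\label{eq:mu}
\Lambda_d\,\mu(F)=\mu(\gamma_t(F))\Lambda_d\quad(d\in D_t),\qquad
\mu(z)\Lambda_{1\otimes b}=\Lambda_{z\otimes b}\quad(z\in Z^c,\ b\in B_e).
\end{equation}
The first identity holds because $\Lambda_d$ translates sections by $t$. For the second, note that $zd=d\gamma_s^{-1}(z)$ for $d\in D_s$, and that $\sigma$ sends $\gamma_s^{-1}(z)$ to the scalar $\chi_\sigma(\gamma_s^{-1}(z))$.

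By the wcp, $S$ is a representation of $C^*_r(\cD)$, hence of its multiplier algebra inside $\bB(X)$. Arveson's theorem extends it to a unital completely positive map $\psi\colon\bB(X)\to\bB(H)$. Each $\Lambda_d$ lies in the multiplicative domain of $\psi$, and $\psi(\Lambda_d)=S(d)$ \cite[1.5.7, 1.6.1]{BO}. Put $Q=\psi\circ\mu$. Apply $\psi$ to \eqref{eq:mu}, with $d=1\otimes b$ and with $d\in C\odot B_e$. Since $B_e$ acts nondegenerately, we obtain
\[
b\,Q(F)=Q(\gamma_t(F))\,b\quad(b\in B_t),\qquad [Q(F),m(e)]=0\quad(m\in C),\qquad Q(z)=z(e).
\]
Now define $P(F)(s)=Q(\gamma_s(F))$. The first relation and the continuity of the action on $E$ show that $P(F)\in C$. The second shows that $P(F)$ is central, because $m(s)=(\gamma_sm)(e)$. The third gives $P(z)=z$. Thus $P$ is a positive, unital, equivariant projection onto $Z^c$, hence a conditional expectation.
\end{proof}

\begin{proof}[Proof of \textup{(6)$\Rightarrow$(7)}]
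Take $E=(L^\infty(G)\bo Z)^c$ in Lemma~\ref{lem:key}. By Proposition~\ref{prop:reiter}, the action on $M$ is amenable. By Lemma~\ref{lem:kernels}(i), this is (7).
\end{proof}

\subsection{From amenability to the approximation property}
The remaining implication, (7)$\Rightarrow$(1), is the combination of the next two lemmas. Let $\Xi=\{\xi\in C_c(G,B_e):\|\xi\|_2\le1\}$.

\begin{lemma}\label{lem:convex}
If $\beta$ is amenable, there is a net $\xi_i\in\Xi$ with $\|\Phi_{\xi_i}\circ f-f\|_{C^*(\cB)}\to0$ for all $f\in C_c(\cB)$.
\end{lemma}

\begin{proof}
If $G$ is compact, normalize Haar measure and use constant functions whose values form an approximate unit of $B_e$. So assume that $G$ is not compact. Fix $f_1,\dots,f_n\in C_c(\cB)$, supported in a symmetric compact set $K\ni e$. We must show that $(f_j)_j$ lies in the norm closure of
\[
\Omega=\{(\Phi_\xi\circ f_j)_j:\xi\in\Xi\}\subseteq C^*(\cB)^n.
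\]

The set $\Omega$ is convex. Indeed, replacing $\xi'$ by $\Delta(r)^{1/2}\xi'(\cdot\,r)$ changes neither $\Phi_{\xi'}$ nor $\|\xi'\|_2$. So, given $\xi,\xi'\in\Xi$, we may assume that $\supp\xi'$ misses $K\supp\xi$. For $0\le c\le1$, the function $\eta=\sqrt c\,\xi+\sqrt{1-c}\,\xi'$ then lies in $\Xi$, and $\Phi_\eta=c\Phi_\xi+(1-c)\Phi_{\xi'}$ over $K$.

It therefore suffices to find $(f_j)_j$ in the weak closure of $\Omega$. As $T$ is universal, the weak topology of $C^*(\cB)$ is the weak operator topology on $H$.

Apply Proposition~\ref{prop:reiter}(c) to $M$, and put
\[
\zeta_i=\sqrt{g_i},\qquad \kappa_i(t)=\int\zeta_i(s)\,(t\cdot\zeta_i)(s)\,ds\in Z^c.
\]
Then
\[
0\le1-\kappa_i(t)=\tfrac12\int(t\cdot\zeta_i-\zeta_i)^2\le\tfrac12\int|t\cdot g_i-g_i|.
\]
By Lemma~\ref{lem:kernels}(iii), $\kappa_i(t)(e)\to1$ weakly, uniformly for $t\in K$. By the same lemma, the functions $y_i(s)=\zeta_i(s)(e)$ belong to $C_c(G,B_e'')$, and $\int y_i^2=1$. Equation \eqref{eq:C} gives $b\,y_i(t^{-1}s)=(t\cdot\zeta_i)(s)(e)\,b$ for $b\in B_t$. Hence
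\[
V_{y_i}^*\,\lambda T(f_j)\,V_{y_i}=\int\kappa_i(t)(e)\,f_j(t)\,dt\longrightarrow T(f_j)\quad\text{weakly}.
\]

Finally, each $V_{y_i}$ is a strong limit of operators $V_\xi$ with $\xi\in\Xi$. To see this, approximate $V_{y_i}$ in norm by $V_y$, where $y=\sum_l\phi_l\otimes m_l$ is a finite sum with orthonormal $\phi_l\in C_c(G)$, $m_l\in B_e''$ and $\sum_lm_l^*m_l\le1$. Then apply Kaplansky's density theorem to the column $(m_l)_l$. Since $V_\xi^*\,\lambda T(f_j)\,V_\xi=T(\Phi_\xi\circ f_j)$, the tuple $(f_j)_j$ lies in the weak closure of $\Omega$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If there is a net as in Lemma~\ref{lem:convex}, then $\cB$ has the positive $1$-AP.
\end{lemma}

\begin{proof}
Put $\Psi_i=\Phi_{\xi_i}-\id$. By \eqref{eq:pi},
\[
\|\pi(\Psi_i\circ k)\|\le2\|k\|_\HS,\qquad
\|\pi(\Psi_i\circ k_{\phi,f})\|\le\|\phi\|_\infty\|\Psi_i\circ f\|_{C^*(\cB)}\to0.
\]
So $\|\pi(\Psi_i\circ k)\|\to0$ for every kernel $k$, uniformly on $\|\cdot\|_\HS$-compact sets of kernels.

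Fix a compact set $K\subseteq\cB$ and $\varepsilon>0$. An approximate unit of $B_e$ acts approximately as the identity uniformly on $K$, because the sets of all $bb^*$ and all $b^*b$ with $b\in K$ are compact in $B_e$. So we can choose $x\in C_c(\cB)$ such that $a=\langle x,x\rangle$ satisfies $\|a\|\le1$ and $\|aba-b\|<\varepsilon$ for $b\in K$. Define $\eta_i\in C_c(G,B_e)$ by
\[
\eta_i(r)=\int x(s)^*\,\xi_i(sr)\,x(s)\,ds.
\]
Since $\|V_x\|\le1$, for $h\in H$ we have
\[
\int\|\eta_i(r)h\|^2\,dr\le\iint\|\xi_i(sr)x(s)h\|^2\,dr\,ds\le\|V_xh\|^2\le\|h\|^2.
\]
Thus $\eta_i\in\Xi$. For $b\in B_t$, consider the kernel $k_b(s,u)=x(s)\,b\,x(ut)^*$. The substitutions $r\mapsto s^{-1}r$ and then $u\mapsto ut$ give
\begin{align*}
\Phi_{\eta_i}(b)-aba
&=\iint x(s)^*\,\Psi_i\bigl(x(s)\,b\,x(u)^*\bigr)\,x(u)\,ds\,du\\
&=\Delta(t)^{1/2}\,V_x^*\,\pi(\Psi_i\circ k_b)\,\rho_t\,V_x .
\end{align*}
The map $b\mapsto k_b$ is $\|\cdot\|_\HS$-continuous, so the right side tends to $0$ uniformly on $K$. For large $i$ we get $\|\Phi_{\eta_i}(b)-b\|<2\varepsilon$ for all $b\in K$. Taking $K=\bigcup_jf_j(\supp f_j)$, for finitely many $f_j\in C_c(\cB)$, gives the positive $1$-AP.
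\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\cB$ be the semidirect product bundle of $\alpha$, so that $T(a\delta_t)=aU_t$ for the universal covariant representation. Condition \eqref{eq:C} now says that $m(e)\in A'_\alpha$ and $m(s)=U_sm(e)U_s^*$. The normal, injective, equivariant homomorphism
\[
A'_\alpha\to L^\infty(G)\bo\bB(H),\qquad n\longmapsto(s\mapsto U_snU_s^*),
\]
therefore maps $(A'_\alpha)^c$ onto $C$, and by density it maps $A'_\alpha$ onto $M'$. So the test action is the action $\gamma$ of Theorem~\ref{A}, and $A''_\alpha$ and $M$ have equivariantly isomorphic centers. By Proposition~\ref{prop:reiter}, $\alpha$ is amenable if and only if $\beta$ is. The diagonal tensor product of two semidirect product bundles is the semidirect product bundle of the diagonal action. Hence (7)$\Rightarrow$(5) and (6)$\Rightarrow$(7) in Theorem~\ref{thm:main} give (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1) in Theorem~\ref{A}. The implication (2)$\Rightarrow$(3) is trivial.
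\end{proof}

\section{The B\'edos--Conti approximation property}\label{sec:bcap}

For $\bt=(t_1,\dots,t_n)\in G^n$, the matrices $(b_{ij})$ with $b_{ij}\in B_{t_i^{-1}t_j}$ form a $C^*$-algebra $\bM_\bt(\cB)$, on which the amplification of $T$ is faithful \cite[Lemma~2.8]{AF}. A continuous, fiber preserving, fiberwise linear map $\Phi\colon\cB\to\cB$ is \emph{ccp} if it is contractive on $B_e$ and every entrywise map $\Phi^\bt$ on $\bM_\bt(\cB)$ is positive. It has \emph{compact support} if it vanishes on the fibers outside a compact subset of $G$.

\begin{definition}[\cite{BeCo,BF}]
$\cB$ has the \emph{BCAP} if a net of compactly supported ccp maps converges to the identity uniformly on compact slices. It has the \emph{BCAP$^1$} if such a net converges to the identity in $L^1$.
\end{definition}

\begin{theorem}
The BCAP and the BCAP$^1$ are each equivalent to the conditions of Theorem~\ref{thm:main}.
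\end{theorem}

\begin{proof}
For $\xi\in\Xi$ we have $\Phi_\xi(b)=V_\xi^*\,\lambda T(b)\,V_\xi$. So $\Phi_\xi$ is ccp, with support in $(\supp\xi)(\supp\xi)^{-1}$. Thus (1) implies the BCAP, which implies the BCAP$^1$. We show that the BCAP$^1$ implies (5).

Let $\cD=\cA\otd\cB$, and let $\Phi$ be a compactly supported ccp map on $\cB$. Repeating the entries of $\bt$ shows that $\Phi^\bt$ is completely positive. Evaluating it on a diagonal approximate unit shows that it is contractive. Hence $\id\otimes\Phi^\bt$ is contractive and completely positive on $\bM_\bt(\cA)\otmax\bM_\bt(\cB)$ \cite[3.5.3]{BO}. The corner of this algebra cut out by the multiplier $\sum_ie_{ii}\otimes e_{ii}$ is $\bM_\bt(\cD)$. Indeed, its diagonal entries carry the norm of $A_e\otmax B_e$, because maximal tensor products respect inclusions of hereditary subalgebras \cite[3.6.4]{BO}. So $\Psi(a\otimes b)=a\otimes\Phi(b)$ defines a map on $\cD$ that is contractive on every fiber and positive on every $\bM_\bt(\cD)$. It is continuous because $\Psi\circ(f\oslash g)=f\oslash(\Phi\circ g)$.

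Let $R$ be a representation of $\cD$, let $h$ be a unit vector, and put $\theta(d)=\langle h,R(\Psi(d))h\rangle$. Then $|\theta(d)|\le\|d\|$, and $\sum_{i,j}\theta(d_i^*d_j)\ge0$ for all $d_1,\dots,d_n\in\cD$. Apply the GNS construction to the $\ell^1$-algebra of $\cD$, with $G$ made discrete. This gives $\theta(d)=\langle h',R'(d)h'\rangle$ with $h'$ cyclic and $\|h'\|\le1$. The representation $R'$ is continuous on $\cD$, since the coefficients $d\mapsto\theta(c^*dc')$ are continuous.

Choose $v,w\in C_c(G)$ with $\langle v,\lambda_tw\rangle=1$ on the support of $\Phi$. For $F\in C^*(\cD)$,
\[
\omega_\Phi(F):=\langle h',R'(F)h'\rangle=\langle v\otimes h',\lambda R'(F)(w\otimes h')\rangle .
\]
So $\omega_\Phi$ is contractive and vanishes on $\ker\Lambda$. Also $\omega_\Phi(f\oslash g)=\langle h,R(f\oslash(\Phi\circ g))h\rangle$. Along a net witnessing the BCAP$^1$, the functionals $\omega_\Phi$ therefore converge pointwise to $\langle h,R(\cdot)h\rangle$. Hence $R$ vanishes on $\ker\Lambda$.
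\end{proof}

Together with Theorem~\ref{thm:main}, this proves Theorem~\ref{B}.

\appendix
\section{Proof of Proposition~\ref{prop:reiter}}\label{app}

The argument is Day's convexity trick, along the lines of \cite{AD82,AD87,BC}. Put $L=L^\infty(G)\bo Z$. For $g\in C_c(G,Z)$, let $P_g\colon L^\infty(G)\bo M\to M$ be the normal map with $P_g(\phi\otimes m)=(\int\phi g)\,m$. For $g\ge0$ it is $F\mapsto V_{\sqrt g}^*FV_{\sqrt g}$. If $g$ belongs to the convex set
\[
\cP=\Bigl\{g\in C_c(G,Z): g\ge0,\ \int g=1\Bigr\},
\]
then $P_g$ is a conditional expectation. We have $P_{t\cdot g}=\gamma_tP_g\gamma_t^{-1}$. If $g=g^*$ and $\omega$ is a normal state, the decomposition $g=g_+-g_-$ shows that $\omega\circ P_g$ and its restriction to $L$ both have norm $\omega(\int|g|)$.

(c)$\Rightarrow$(a). By these remarks, any point-weak* cluster point of the $P_{g_i}$ is an equivariant conditional expectation.

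(a)$\Rightarrow$(b). A conditional expectation onto $M$ is an $M$-bimodule map, so it sends $L$ into $Z$. If it is equivariant, it sends $L^c$ into $Z^c$.

(b)$\Rightarrow$(c). Let $P_0\colon L^c\to Z^c$ be as in (b). Let $P\colon L\to Z$ be a point-weak* cluster point of $P_0\gamma_u$, where $u$ runs through an approximate unit of $L^1(G)$ made of probability densities. Then $P$ extends $P_0$ and fixes $Z$. For $f\in L^1(G)$ we have $\gamma_fP_0\gamma_u=P_0\gamma_{f*u}\to P_0\gamma_f$. So $P$ is a conditional expectation with $\gamma_fP=P\gamma_f$.

\emph{$P$ is a point-weak* limit of maps $P_{g_i}$ with $g_i\in\cP$.} By the Hahn--Banach theorem, it suffices to show that $\ell(P)\le\sup_{g\in\cP}\ell(P_g)$ for every functional $\ell(Q)=\operatorname{Re}\sum_j\omega_j(Q(F_j))$, with finitely many $\omega_j\in Z_*$ and $F_j\in L$. Write $\omega_j=\omega(z_j\,\cdot)$ with $\omega=\sum_j|\omega_j|$ and $z_j\in Z$. On conditional expectations, $\ell(Q)=\omega(Q(F))$ with $F=\operatorname{Re}\sum_jz_jF_j$.

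The family $\{P_g(F):g\in\cP\}$ is upward directed, since $pg+(1-p)g'\in\cP$ for $g,g'\in\cP$ and every projection $p\in Z$. Let $z$ be its supremum. Taking scalar valued $g$ shows that $F\le1\otimes z$. Therefore $\omega(P(F))\le\omega(z)=\sup_g\omega(P_g(F))$, as required.

\emph{The limit is unchanged by averaging.} For a probability density $f\in C_c(G)$, put $f\cdot g=\int f(t)\,(t\cdot g)\,dt\in\cP$, a pointwise weak* integral. Fix $\omega\in Z_*$, $F\in L$ with $\|F\|\le1$, and $\varepsilon>0$. Use a partition of unity to write $f=\sum_kf_k$ with $f_k\ge0$, and choose $\omega_k\in Z_*$ with $\|\omega\gamma_t-\omega_k\|<\varepsilon$ on $\supp f_k$. Put $F_k=\int f_k(t)\gamma_t^{-1}(F)\,dt$. Then
\[
\omega(P_{f\cdot g_i}(F))\approx_\varepsilon\sum_k\omega_k(P_{g_i}(F_k))\longrightarrow\sum_k\omega_k(P(F_k))\approx_\varepsilon\omega(P(F)).
\]
The last step uses that $P$ commutes with the action of $L^1(G)$. Hence $\omega\circ P_{f\cdot g_i-g_i}\to0$ weakly in $L_*$.

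Apply Mazur's theorem to finitely many $f$ and $\omega$ at a time. We obtain a new net $g_i\in\cP$ with $\omega(\int|f\cdot g_i-g_i|)\to0$ for all such $f$ and all normal states $\omega$.

Finally, fix one $f$ and put $g_i'=f\cdot g_i$. Then $t\cdot g_i'=(\lambda_tf)\cdot g_i$, which shows that $g'_i$ takes values in $Z^c$. It also shows that $\omega(\int|t\cdot g_i'-g_i'|)\to0$ for each $t$. These functions of $t$ are equicontinuous, because $\omega(\int|t\cdot g_i'-r\cdot g_i'|)\le\|\lambda_tf-\lambda_rf\|_1$. So the convergence is uniform on compact sets. \qed

\end{document}
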